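# Interacting phantom dark energy with a general potential: existence criterion and global basins of the accelerating scaling attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a phantom field coupled to cold dark matter has an accelerating scaling attractor, and which solutions reach it. For the local interaction $Q=\Gamma\rho_m$ and any non-negative $C^1$ potential, we prove that scaling solutions exist if and only if $\Gamma<0$ and the potential tends to a limit $V_\infty<\Gamma^2/(3\kappa^2)$ at one end of field space. The final matter fraction is then $2-6\kappa^2V_\infty/\Gamma^2$. We identify the basin of attraction, classify the competing final states, and show that the attractor can be preceded by a radiation era and an arbitrarily long matter era. For the global interaction $Q=\alpha H\rho_m$ with $\alpha<-3$, we prove global convergence for every potential whose logarithmic slope has a finite limit.

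## I. Introduction

The densities of dark matter (DM) and dark energy (DE) are comparable today, although in $\Lambda$CDM they evolve very differently. An exchange of energy between the two sectors could explain this coincidence, if it drives the universe to an accelerating state with a constant density ratio [1]. Such states are usually sought as stable critical points of an autonomous system [2].

For phantom DE they have been hard to find [3,4]. With an exponential potential, Chen, Gong and Saridakis [4] obtained one in a narrow parameter window for $Q=\alpha H\rho_m$, and none for the local rate $Q=\Gamma\rho_m$ of Ref. [5]. Halder, Odintsov, Pan, Saha and Saridakis [6] examined four potentials. For two of them the local rate gave curves of stable scaling points, on which the matter fraction appears as a free label. Their stability results are local, and the dynamics near the singular surface $\dot\phi=0$ was left open.

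Other phantom couplings proportional to $\rho_m$ have since been studied [7], as has a mechanism based on particle creation [8]. The closest general-potential result is that of Halder, Pan, Sá and Saha [9], for the different coupling $Q=\Gamma\dot\phi^2$. They assume that $V_\phi/V$ is invertible, obtain locally stable scaling points, and report that no long matter era precedes them. Global theorems for general potentials exist for canonical fields [10,11], but they use the monotonicity of the Hubble function, which a phantom field destroys.

In the present work we treat both interactions of Ref. [6] without fixing the potential and without linearizing. Our main results, Theorems 2 and 3, give a necessary and sufficient condition for scaling under the local rate, the exact final state, and its basin. They start from the known fact that $a^3$ obeys a linear equation whose coefficient is the potential along the solution [12,13]. We observe that the local interaction preserves this linearity and leads to a comparison principle.

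Section II sets up the equations, Section III states and discusses the results, and Section IV concludes. The proofs are in Appendices A and B.

## II. Phantom interacting dark energy

We work in a flat FLRW universe and set $\kappa^2=8\pi G=1$. The potential is any $C^1$ function $V:\mathbb R\to[0,\infty)$. With $K=\dot\phi^2/2$, the field has $\rho_\phi=V-K$ and $p_\phi=-V-K$. We allow uncoupled baryons and radiation, $\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$, either of which may vanish. The equations are

$$3H^2=\rho_m+\rho_b+\rho_r+V-K,\tag{1}$$

$$\dot H=K-\tfrac12(\rho_m+\rho_b)-\tfrac23\rho_r,\tag{2}$$

$$\dot\rho_m+3H\rho_m=-Q,\qquad \dot\rho_\phi=6HK+Q.\tag{3}$$

They imply

$$\dot K=-Q-6HK+V_\phi\dot\phi,\tag{4}$$

$$\dot H+3H^2=V+\tfrac12(\rho_m+\rho_b)+\tfrac13\rho_r.\tag{5}$$

The two interactions are

$$\text{Model I: } Q=\alpha H\rho_m,\qquad \text{Model II: } Q=\Gamma\rho_m .$$

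We use $x=\dot\phi/(\sqrt6H)$, $y=\sqrt V/(\sqrt3H)$ and $\Omega_i=\rho_i/(3H^2)$, so that

$$\Omega_\phi=y^2-x^2,\qquad w_{tot}=-1-\frac{2\dot H}{3H^2}=-x^2-y^2+\frac{\Omega_r}{3}.$$

A prime denotes $d/dN$ with $N=\ln a$. The subscript $0$ on a dynamical quantity denotes its value at the initial time $t=0$, where $a=1$.

Let $\mathbb D_+$ be the set of states with $H>0$, $\rho_m>0$ and $\dot\phi>0$. In the variables $(\phi,H,\rho_m,\rho_b,\rho_r)$, with $K$ given by (1) and $\dot\phi=\sqrt{2K}$, the vector field is $C^1$ on $\mathbb D_+$. Each initial state therefore determines a unique solution on a maximal interval $[0,T)$. Results for the region $\mathbb D_-$, where $\dot\phi<0$, follow from $\phi\to-\phi$. We do not impose $\rho_\phi\ge0$, since the evolution does not preserve this condition.

We call a solution *scaling* if $a\to\infty$, $\Omega_m$ tends to a finite positive limit, and $w_{tot}$ tends to a finite limit.

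## III. Dynamical system analysis

### A. Model I: $Q=\alpha H\rho_m$

In this subsection $\rho_b=\rho_r=0$. We take $\alpha<-3$, the range in which Refs. [4,6] found isolated stable scaling points, and write $\sigma=|\alpha|-3>0$.

**Theorem 1.** *Suppose that $V>0$ for large $\phi$ and that $V_\phi/V\to\ell\in\mathbb R$ as $\phi\to+\infty$. Then every solution in $\mathbb D_+$ has $a\to\infty$ and $\phi\to\infty$, with the following limits.*

- *If $\ell\le\sigma/\sqrt{2|\alpha|}$, then $\Omega_m\to1+|\alpha|/3$ and $w_{tot}\to\alpha/3$.*
- *If $\sigma/\sqrt{2|\alpha|}<\ell<\sqrt\sigma$, then $\Omega_m\to\sigma(\sigma-\ell^2)/(3\ell^2)$ and $w_{tot}\to\alpha/3$.*
- *If $\ell\ge\sqrt\sigma$, then $\Omega_m\to0$ and $w_{tot}\to-1-\ell^2/3$.*

The middle case contains the stable points $A_2$, $C_2$, $C_4$, $F_2$ and $I_2$ of Ref. [6]. The new content is that each attracts every solution moving towards the corresponding end of field space, and that only the asymptotic slope of $\ln V$ matters.

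### B. Model II: $Q=\Gamma\rho_m$

#### 1. Existence of scaling solutions

**Theorem 2.** *Let $\Gamma\ne0$. A scaling solution exists if and only if $\Gamma<0$ and $V$ has a limit $V_\infty<\Gamma^2/3$ as $\phi\to+\infty$ or as $\phi\to-\infty$. Every scaling solution runs to such an end and satisfies*

$$H\to\frac{|\Gamma|}{3},\qquad w_{tot}\to-1,\qquad \Omega_m\to2-\frac{6V_\infty}{\Gamma^2}.\tag{6}$$

Every scaling solution is thus eventually accelerating. Both dark densities are positive in the limit exactly when

$$3V_\infty<\Gamma^2<6V_\infty.\tag{7}$$

From now on $g=-\Gamma>0$. The key step is to introduce

$$f=\frac1{\rho_m},\qquad p=\frac{3H}{\rho_m},\qquad\text{so that}\quad \Omega_m=\frac{3f}{p^2}.$$

Equations (3) and (5) become, with no approximation,

$$\dot f=-gf+p,\qquad \dot p=3V(\phi(t))\,f-gp+\tfrac32+h.\tag{8}$$

Here $h=(\tfrac32\rho_b+\rho_r)/\rho_m$, which satisfies $0\le h\le h_0e^{-gt}$ because $\rho_m=\rho_{m0}e^{gt}a^{-3}$. Along any solution, (8) is a linear system with non-negative off-diagonal coefficients. Bounds on the height of the potential therefore give bounds on $f$ and $p$, whatever its slope.

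#### 2. Final states and basin of attraction

Define

$$\phi_c=\sup\{\phi:\ V(\phi)>g^2/3\},$$

with $\phi_c=-\infty$ if the set is empty.

**Theorem 3.** *Suppose that $V\to V_\infty\in[0,\infty]$ as $\phi\to+\infty$. Then every solution in $\mathbb D_+$ ends in exactly one of the states of Table I. If $V_\infty<g^2/3$, the following also hold.*

*(a) A solution ends in S if and only if $\phi(t)\ge\phi_c$ at some time.*

*(b) S is stable: $(H,\rho_m)$ stays arbitrarily close to its limit if it starts close enough, with $\phi_0$ large and $\rho_{b0},\rho_{r0}$ small.*

*(c) If $V(\phi_0)>g^2/3$, all data with sufficiently small $K_0$ and $\rho_{m0}$ end in F.*

*In this case S attracts the whole of $\mathbb D_+$ if and only if $V\le g^2/3$ everywhere.*

| State | $\lim\phi$ | Condition | $\lim H$ | $\lim\Omega_m$ |
|---|---|---|---|---|
| S (scaling) | $\infty$ | $V_\infty<g^2/3$ | $g/3$ | $2-6V_\infty/g^2$ |
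| dS (de Sitter) | $\infty$ | $g^2/3\le V_\infty<\infty$ | $\sqrt{V_\infty/3}$ | $0$ |
| R (runaway) | $\infty$ | $V_\infty=\infty$ | $\infty$ | $0$ |
| F (frozen) | $\phi_f<\infty$ | $V(\phi_f)\ge g^2/3$, $V_\phi(\phi_f)\le0$ | $\sqrt{V(\phi_f)/3}$ | $0$ |

*Table I. Final states of Model II for $\Gamma<0$ and $\dot\phi>0$.*

- Statement (a) has no smallness assumption. Once $\phi_0\ge\phi_c$, the initial velocity and densities are irrelevant to the outcome.
- The surface $\dot\phi=0$ is never reached in finite time (Lemma 1), but it can be approached asymptotically. In state F the interaction drives the field forward only while DM is present. The DM dilutes and the field stops, at a point that need not be an extremum of $V$. An analysis that excludes $x=0$ cannot see these states.

#### 3. Potentials without a limit

By Theorem 2, a non-constant periodic potential admits no scaling solution. The two dark components can nevertheless remain comparable forever.

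**Theorem 4.** *Let $V_-$ and $V_+$ be the lower and upper limits of $V$ as $\phi\to+\infty$. Suppose $V_+<g^2/3$ and put $\Delta_\pm=g^2-3V_\pm$. Every solution in $\mathbb D_+$ that reaches $\phi\ge\phi_c$ has $T=\infty$, $t^{-1}\ln a\to g/3$, and*

$$\frac{2\Delta_+^2}{g^2\Delta_-}\le\liminf\Omega_m\le\limsup\Omega_m\le\frac{2\Delta_-^2}{g^2\Delta_+}.\tag{9}$$

For example, if $0.8\le3V/g^2\le0.9$ everywhere, all late-time limit points of $\Omega_m$ lie in $[0.1,0.8]$, for all initial data.

#### 4. Radiation and matter eras

**Theorem 5.** *Suppose $V\to V_\infty<g^2/3$ as $\phi\to+\infty$, and let $0<\epsilon\le1/4$. Take any data in $\mathbb D_+$ with $\phi_0>\phi_c$, $H_0>g/\epsilon$ and $\Omega_{\phi0}>-\epsilon$. Until $H$ first falls to $g/\epsilon$,*

$$|\Omega_\phi|\le\epsilon,\qquad \Big|w_{tot}-\frac{\Omega_r}3\Big|\le2\epsilon,\qquad 1\le\frac{\rho_ma^3}{\rho_{m0}}\le e^{4\epsilon/3}.\tag{10}$$

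*This stage lasts at least $\frac25\ln(\epsilon H_0/g)$ e-folds, and the solution ends in S.*

These data form a non-empty open set, and the ratios $\rho_{r0}:\rho_{b0}:\rho_{m0}$ are free. We may therefore start in radiation domination. Since $\rho_r/\rho_m$ decays at least as fast as $e^{-N}$, increasing $H_0$ makes the ensuing matter era as long as we wish. The final matter fraction (6) is unaffected.

During the matter era $\rho_\phi$ is small but negative (Appendix B.6). Such solutions lie outside the domain $\Omega_\phi\ge0$ analysed in Ref. [6], although that work regards negative $\rho_\phi$ as classically admissible.

### C. Application to specific potentials

Table II applies Theorem 2 to the four potentials of Ref. [6].

| $V(\phi)$ | Finite limit $V_\infty$ | S exists iff | $\lim\Omega_m$ |
|---|---|---|---|
| $V_0e^{-\lambda\phi}$ | $0$ | $\Gamma<0$ | $2$ |
| $V_0\cosh(\eta\phi)$ | none | never | – |
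| $(1-e^{-\mu\phi})^2/(8\beta)$ | $1/(8\beta)$ | $\Gamma<-\sqrt{3/(8\beta)}$ | $2-3/(4\beta\Gamma^2)$ |
| $c_0+c_1e^{\sqrt{2/3}\,\phi}+c_2e^{2\sqrt{2/3}\,\phi}$ | $c_0$ | $\Gamma<-\sqrt{3c_0}$ | $2-6c_0/\Gamma^2$ |

*Table II. Scaling attractors of Model II, for $V_0,\beta>0$, $c_i\ge0$ and $\lambda,\eta,\mu\ne0$.*

- Whenever S exists in Table II, it attracts every state that moves towards the flat end and has $V(\phi)\le\Gamma^2/3$.
- The exponential potential has a scaling attractor with $\Omega_\phi=-1$. It lies outside the domain considered in Refs. [4,6].
- The last two rows correspond to the curves $G_3$ and $J_5$ of Ref. [6], listed there for every $\Gamma<0$ with a free label $x_c$. For a fixed potential at most one point of each curve is reached, namely the one with $x_c^2=1-3V_\infty/\Gamma^2$. The reason is the constraint $3H^2y^2=V(\phi)$: moving along the curve changes the height of the potential, and hence the model.

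As a check, the eigenvalues of (8) at $V=V_\infty$ are $-g\pm\sqrt{3V_\infty}$. Division by $H=g/3$ gives $-3(1\mp\sqrt{1-x_c^2})$, in agreement with Ref. [6].

## IV. Summary and conclusions

For the local interaction, a scaling attractor exists exactly when energy flows into DM and the potential levels off below $\Gamma^2/3$. The parameters alone fix its density ratio, and its basin consists of all solutions that get past the last point where $V>\Gamma^2/3$. It can follow standard radiation and matter eras. For the global interaction with $\alpha<-3$, the known stable scaling points attract a whole half of the phase space and depend only on the asymptotic slope of $\ln V$.

Within the basin, the final ratio is independent of the initial conditions. The two scales of Model II must still satisfy (7), and being near the attractor today would require $|\Gamma|\simeq3H$. Our results concern the homogeneous background. We have not treated perturbations, observational constraints, or Model I with $\alpha\ge-3$.

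## Appendix A: Model I

We prove Theorem 1, using $N$ as the time variable.

### 1. Reduction to a planar system

Here $\rho_m=\rho_{m0}e^{\sigma N}$. For $Z=3H^2/\rho_m$, Eqs. (5) and (1) give

$$Z'=3+\frac{6V}{\rho_m}-(6+\sigma)Z,\qquad x^2=\frac{1+V/\rho_m}{Z}-1.$$

Suppose that $\phi$ stays bounded. On bounded $N$-intervals, $H$ is then bounded above and away from zero, and (4) gives $\dot K>0$ for small $K$. The solution therefore exists for all $N\ge0$. But then $V/\rho_m\to0$, $Z\to3/(6+\sigma)$ and $x^2\to|\alpha|/3$. Since $\phi'=\sqrt6x$, this contradicts boundedness. Hence $\phi\to\infty$.

We may now assume that $V>0$ and $V_\phi/V=\ell+\delta$, where $\delta\to0$ along the solution. Put $s=V/(V+\rho_m)\in(0,1)$. Then

$$\Omega_m=(1-s)(1+x^2),\qquad w_{tot}=-x^2-s(1+x^2),\tag{A1}$$

and (1)–(4) become

$$s'=s(1-s)\big[\sqrt6(\ell+\delta)x-\sigma\big],\qquad x'=\frac{1+x^2}{2x}\big[W(x,s)+\sqrt6\,\delta\,sx\big],\tag{A2}$$

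$$W=3(1-s)(x_m^2-x^2)+6sx(x_V-x),\qquad x_m=\sqrt{|\alpha|/3},\quad x_V=\ell/\sqrt6 .$$

Since $x'<0$ for large $x$, the variable $x$ is bounded. On bounded $N$-intervals $s$ therefore stays away from $0$ and $1$, and $x'>0$ for small $x$. So the solution exists for all $N\ge0$.

The ratio $W/x$ is a convex combination of two strictly decreasing functions of $x>0$. For $\ell>0$ they vanish at $x_m$ and $x_V$, and so

$$\min(x_m,x_V)\le\liminf x\le\limsup x\le\max(x_m,x_V).\tag{A3}$$

### 2. Small and large slopes

For $\ell>0$ put $x_*=\sigma/(\sqrt6\ell)$, and note that $\sigma/\sqrt{2|\alpha|}<\sqrt\sigma$.

If $0<\ell<\sigma/\sqrt{2|\alpha|}$, then $x_*>\max(x_m,x_V)$. The bracket in the equation for $s$ is then eventually below a negative constant. The same holds for $\ell\le0$, because $x$ is bounded. Hence $s\to0$, and (A2) gives $x\to x_m$.

If $\ell>\sqrt\sigma$, then $x_*<\min(x_m,x_V)$, so $s\to1$ and $x\to x_V$. In both cases (A1) gives the stated limits.

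### 3. Intermediate slopes

Let $\sigma/\sqrt{2|\alpha|}\le\ell\le\sqrt\sigma$, so that $x_V\le x_*\le x_m$. Then $W(x_*,s)$ vanishes at

$$s_*=\frac{x_m^2-x_*^2}{1+x_*^2}\in[0,1].$$

We have $W(x,s)=W(x,s_*)-(s-s_*)B(x)$, where $B=|\alpha|-\sqrt6\ell x+3x^2$ is positive because $\ell^2<2|\alpha|$. Following the standard construction for predator–prey systems [14], define

$$L=\int_{s_*}^s\frac{u-s_*}{u(1-u)}\,du+\sqrt6\,\ell\int_{x_*}^x\frac{2u(u-x_*)}{(1+u^2)B(u)}\,du .$$

By (A3), the orbit eventually lies in $\mathcal R=[x_V/2,2x_m]\times[0,1]$. The function $L:\mathcal R\to[0,\infty]$ is continuous and vanishes only at $P_*=(x_*,s_*)$. In its derivative the cross terms cancel, leaving

$$L'=-D(x)+O(|\delta|),\qquad D(x)=\sqrt6\,\ell\,\frac{(x_*-x)\,W(x,s_*)}{B(x)},\tag{A4}$$

uniformly for $0<s<1$. Since $W(x,s_*)/x$ is strictly decreasing, $D>0$ for $x\ne x_*$.

For $P\in\mathcal R$, let $J(P)$ be the integral of $D$ over one e-fold along the orbit of (A2) with $\delta=0$ that starts at $P$. This orbit stays in $\mathcal R$, and $J$ is continuous. If $J(P)=0$, then $x\equiv x_*$, so $W(x_*,s)=0$ and $P=P_*$. By (A4) and Gronwall's inequality, the true orbit $P(N)$ satisfies

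$$L(n+1)-L(n)=-J(P(n))+o(1)\qquad(n\to\infty).$$

Fix $\theta>0$. On the compact set $\{L\ge\theta\}$ we have $J\ge j$ for some $j>0$. For large $n$, the value $L(n)$ thus drops by at least $j/2$ in one step whenever $L(n)\ge\theta$, and it never rises by more than $\theta$. Hence $\limsup L(n)\le2\theta$.

It follows that $L(n)\to0$, and (A4) extends this to non-integer $N$. So $P(N)\to P_*$, and (A1) completes the proof. ∎

## Appendix B: Model II

Except in the necessity part of Section B.5, we take $\Gamma=-g<0$ and a solution in $\mathbb D_+$.

### 1. Behaviour in finite time

**Lemma 1.** *If $T<\infty$, then $H\to\infty$, $\Omega_m\to0$, $\phi\to\infty$, and $V(\phi(t))$ is unbounded.*

*Proof.* The densities $\rho_m\le\rho_{m0}e^{gT}$, $\rho_b$ and $\rho_r$ are bounded, so (2) gives $H=\int_0^tK\,dt+O(1)$.

Suppose $\int_0^TK\,dt<\infty$. Then $H$ is bounded, and so is $\phi$, by the Cauchy–Schwarz inequality. Thus $\rho_m$ stays away from zero. So does $H$, because $\dot H\ge-3H^2$ by (5). Equation (4) reads

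$$\dot K=g\rho_m-6HK+V_\phi\sqrt{2K},\tag{B1}$$

and its right side is positive whenever $K$ is below some positive constant. The orbit therefore stays in a compact subset of $\mathbb D_+$, contradicting the maximality of $T$.

Hence $H\to\infty$ and $\Omega_m\to0$. By (5), $V(\phi(t))$ must be unbounded. Since $\phi$ is increasing, $\phi\to\infty$. ∎

### 2. Comparison principle

Let $T=\infty$. By (5), $d^2(a^3)/dt^2=3a^3(\dot H+3H^2)>0$. As $H_0>0$, this gives $a\to\infty$ and $\rho_b,\rho_r\to0$.

For $X=(f,p)^{\mathsf T}$ and a constant $c\in[0,g^2/3)$, write (8) as

$$\dot X=A_cX+\begin{pmatrix}0\\ \frac32+h+3(V-c)f\end{pmatrix},\qquad A_c=\begin{pmatrix}-g&1\\3c&-g\end{pmatrix}.\tag{B2}$$

The matrix $e^{tA_c}$ has non-negative entries. It decays exponentially, since the eigenvalues of $A_c$ are $-g\pm\sqrt{3c}<0$. Moreover,

$$X_c\equiv\int_0^\infty e^{tA_c}\begin{pmatrix}0\\3/2\end{pmatrix}dt=\frac{3}{2(g^2-3c)}\begin{pmatrix}1\\g\end{pmatrix}.$$

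Since $f>0$ and $h\to0$, variation of constants gives, componentwise,

$$\begin{aligned}V(\phi(t))\le c\ \text{ for large }t\ &\Longrightarrow\ \limsup X\le X_c,\\ V(\phi(t))\ge c\ \text{ for large }t\ &\Longrightarrow\ \liminf X\ge X_c.\end{aligned}\tag{B3}$$

**Lemma 2.** *Let $T=\infty$ and $V(\phi(t))\to V_*\in[0,\infty]$. Put $\Delta=\max(g^2-3V_*,0)$. Then $\rho_m\to2\Delta/3$ and $3H\to\max(g,\sqrt{3V_*})$. If $V_*$ is finite, then also $K\to\Delta/3$ and $w_{tot}\to-1$.*

*Proof.* If $V_*<g^2/3$, let $c\to V_*$ from each side in (B3), using $c=0$ for the lower bound when $V_*=0$. This gives $X\to X_{V_*}$, that is, $\rho_m\to2\Delta/3$ and $3H=p/f\to g$.

If $V_*\ge g^2/3$, let $c$ increase to $g^2/3$ in the lower bound. This gives $f\to\infty$, so $\rho_m\to0$. Equation (5) becomes $\dot H=V-3H^2+o(1)$ with $H>0$, whence $3H^2\to V_*$.

The limits of $K$ and $w_{tot}$ follow from (1) and (2). ∎

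### 3. Bounded field

**Lemma 3.** *If $\phi$ is bounded, the solution ends in F and $\phi(t)<\phi_c$ for all $t$.*

*Proof.* By Lemma 1, $T=\infty$, and $\phi$ increases to a finite limit $\phi_f$. By Lemma 2, $K$ converges. Its limit is zero because $\int_0^\infty\sqrt{2K}\,dt<\infty$. Hence $V(\phi_f)\ge g^2/3$, and Lemma 2 gives the limits in Table I. If $V_\phi(\phi_f)>0$, then (B1) gives $\dot K>0$ at all late times, contradicting $K\to0$. So the solution ends in F.

Since $K$ is bounded and $\sqrt K$ is integrable, $K$ is integrable. Integrating (2) and using $H>0$, we obtain

$$\int_0^\infty\rho_m\,dt\le2H_0+2\int_0^\infty K\,dt<\infty.\tag{B4}$$

Suppose $\phi(t_1)\ge\phi_c$. Then $V\le g^2/3$ for $t>t_1$, and (8) gives

$$\frac{d}{dt}(p+gf)=\frac32+h+(3V-g^2)f\le\frac32+h_0.$$

As $p>0$, it follows that $\rho_m=1/f\ge C/(1+t)$ for some $C>0$. This contradicts (B4). ∎

### 4. Proofs of Theorems 3 and 4

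If $\phi$ is bounded, Lemma 3 gives F. Otherwise $\phi\to\infty$. Then Lemma 1 gives R when $T<\infty$, and Lemma 2 gives S, dS or R when $T=\infty$. This proves Table I. Now let $V_\infty<g^2/3$, so that $\phi_c<\infty$.

(a) A solution that reaches $\phi\ge\phi_c$ has unbounded $\phi$ by Lemma 3, and so ends in S. The converse holds because $\phi\to\infty$ in S.

(b) Put $\xi=X-X_{V_\infty}$ and $\delta_0=\sup_{\phi\ge\phi_0}|V-V_\infty|$. Choose $C,\nu>0$ with $\|e^{tA_{V_\infty}}\|\le Ce^{-\nu t}$. For $\phi_0\ge\phi_c$, the quantity $M=\sup_t|\xi|$ is finite by (a), and (B2) gives

$$M\le C|\xi_0|+\frac C\nu\big[h_0+3\delta_0(|X_{V_\infty}|+M)\big].$$

For large $\phi_0$ we have $3C\delta_0/\nu\le1/2$. Thus $M=O(|\xi_0|+h_0+\delta_0)$, which proves stability.

(c) Choose $c$ with $g^2/3<c<V(\phi_0)$ and put $k=\sqrt{3c}-g>0$. Take $K_0$ and $\rho_{m0}$ so small that

$$\rho_{\phi0}=V(\phi_0)-K_0>c+g\rho_{m0}/k.$$

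Then $3H_0^2>c$. As long as $V\ge c$, Eq. (5) keeps $3H^2\ge c$, so $\rho_m\le\rho_{m0}e^{-kt}$. By (3), $\dot\rho_\phi\ge-g\rho_m$, and therefore

$$V\ge\rho_\phi\ge\rho_{\phi0}-g\rho_{m0}/k>c.$$

By continuity, $V(\phi(t))>c$ for all $t$. Since $V_\infty<c$, the field is bounded, and Lemma 3 gives F.

The last assertion of Theorem 3 follows from (a) and (c). ∎

For Theorem 4, $V$ is bounded on $[\phi_0,\infty)$, so $T=\infty$ by Lemma 1. By Lemma 3, $\phi\to\infty$. Then (B3) gives

$$X_{V_-}\le\liminf X\le\limsup X\le X_{V_+}.$$

Substitution in $\Omega_m=3f/p^2$ gives (9). Finally, $\rho_m=\rho_{m0}e^{gt}a^{-3}$ is bounded above and away from zero, so $t^{-1}\ln a\to g/3$. ∎

### 5. Proof of Theorem 2

Sufficiency follows from Theorem 3(a) and Lemma 2, after a reflection of $\phi$ if needed.

For necessity, consider a scaling solution with $\Omega_m\to\Omega_*\in(0,\infty)$ and $w_{tot}\to w_*$. Equation (3) gives

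$$(\ln\Omega_m)'=3w_{tot}-\Gamma/H.\tag{B5}$$

If $\Gamma>0$, then $\rho_m\le\rho_{m0}a^{-3}\to0$, so $H^2=\rho_m/(3\Omega_m)\to0$. The right side of (B5) then tends to $-\infty$, contradicting $\Omega_*>0$. Hence $\Gamma=-g<0$, and

$$\frac{d}{dt}\ln\rho_m=g-\sqrt{3\rho_m/\Omega_m}.$$

This shows that $\rho_m$ is bounded, and therefore so is $H$. Since $a\to\infty$, we must have $T=\infty$.

Put $\rho_*=g^2\Omega_*/3$ and fix $\theta>0$. At late times the right side of the last equation is below a negative constant when $\rho_m>\rho_*+\theta$, and above a positive constant when $\rho_m<\rho_*-\theta$. Thus $\rho_m\to\rho_*$ and $H\to g/3$.

The right side of (B5) now tends to $3w_*+3$, which must vanish because $\ln\Omega_m$ converges. So $w_*=-1$ and $\dot H\to0$. Equations (2) and (5) give

$$\dot\phi^2\to\rho_*>0,\qquad V(\phi(t))\to\frac{g^2}{3}\Big(1-\frac{\Omega_*}{2}\Big).$$

The field therefore sweeps out a half-line. At that end $V$ has a limit $V_\infty<g^2/3$, and $\Omega_*=2-6V_\infty/g^2$. ∎

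### 6. Proof of Theorem 5

By Theorem 3(a) the solution ends in S, so $H$ reaches $g/\epsilon$ at a first time $t_1$. From (3),

$$\Omega_\phi'=-3(1-w_{tot})\Omega_\phi+6y^2-\frac gH\,\Omega_m.\tag{B6}$$

On $[0,t_1]$ we have $V\le g^2/3$, so $\Omega_\phi\le y^2\le g^2/(9H^2)\le\epsilon^2/9$.

While $\Omega_\phi\ge-\epsilon$, Eq. (1) gives $\Omega_m,\Omega_r\le5/4$, and hence $w_{tot}\le5/12$. At $\Omega_\phi=-\epsilon$, Eq. (B6) would give $\Omega_\phi'\ge\frac74\epsilon-\frac54\epsilon>0$, so this value is never reached. Consequently $x^2+y^2=2y^2-\Omega_\phi\le2\epsilon$. This proves the first two bounds in (10), and shows that $-1/2\le w_{tot}\le5/12$.

Next, $d(1/H)/dt=\frac32(1+w_{tot})\ge\frac34$ gives $gt_1\le4\epsilon/3$, which is the third bound. Finally, $(\ln H)'=-\frac32(1+w_{tot})\ge-\frac52$ gives the number of e-folds. ∎

To find the sign of $\rho_\phi$ in the matter era, suppose that $\Omega_m\ge1/2$ and $\Omega_\phi\ge0$ during this stage. Then (B6) gives $\Omega_\phi'\le-g/(3H)$, while $\Omega_\phi\le g^2/(9H^2)$ and $g/H\le1/4$ is increasing. So $\Omega_\phi$ turns negative within $1/12$ of an e-fold, and it cannot return to zero during this stage while $\Omega_m\ge1/2$.
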